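\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}

\title{Fair Allocation under Non-monotone Submodular Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximin share and the Nash social welfare are two standard benchmarks for dividing indivisible items. Both can be approximated within constant factors when valuations are monotone and submodular. Without monotonicity an item may lower the value of a bundle, and yet somebody has to take it. We obtain the first constant-factor guarantees for both benchmarks under \emph{arbitrary} non-negative submodular valuations, with every item allocated. For $n\ge 3$ agents, some allocation gives each agent $\frac19$ of her maximin share, and a $(\frac19-\epsilon)$ fraction can be achieved in randomized polynomial time with value queries. For two agents no positive fraction can be guaranteed, even for directed cut functions. For Nash social welfare we give a deterministic polynomial-time algorithm whose ratio is at most $63$ for every $n$ and tends to $8.5+\epsilon$ as $n$ grows. If items may be discarded, the ratio is $8.5+\epsilon$ for every $n$.
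\end{abstract}

\section{Introduction}

We study how to divide a set $M$ of $m$ indivisible items among agents $N=\{1,\dots,n\}$. Agent $i$ has a valuation $f_i:2^M\to\mathbb{R}_+$ that is \emph{submodular}, meaning that $f_i(S)+f_i(T)\ge f_i(S\cup T)+f_i(S\cap T)$ for all $S,T\sse M$. The valuations need not be monotone, and $f_i(\emptyset)$ may be positive. This class contains the cut functions of graphs, digraphs and hypergraphs. It also models satiation, where items beyond some point become a burden.

An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $M$, possibly with empty parts. In a \emph{partial allocation} the sets are disjoint but need not cover $M$. When partial allocations are permitted we speak of \emph{free disposal}. The \emph{maximin share} of agent $i$ is
\[
\mu_i=\max_{(P_1,\dots,P_n)}\ \min_{j} f_i(P_j),
\]
where the maximum is over allocations. An allocation is \emph{$\alpha$-MMS} if $f_i(A_i)\ge\alpha\mu_i$ for all $i$. Its \emph{Nash social welfare} is $(\prod_i f_i(A_i))^{1/n}$, and a $\rho$-approximation achieves at least $1/\rho$ times the optimum.

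Our algorithms access the valuations by value queries only. In statements about running time, values are integers and their bit length counts towards the input size. We write $S+e$, $S-e$ and $f(e)$ for $S\cup\{e\}$, $S\sm\{e\}$ and $f(\{e\})$. We add $n+1$ dummy items that affect no valuation, so that all parts of a maximin partition or of an optimal allocation may be taken non-empty. We use repeatedly that a non-negative submodular function satisfies
\begin{equation}\label{eq:sub}
f(S\cup T)\le f(S)+f(T)\qquad\text{and}\qquad f(S\cap T)\le f(S)+f(T).
\end{equation}

\medskip
\noindent{\bf Background.}
The maximin share is due to Budish~\cite{Bud}. It cannot always be met exactly, even for additive valuations~\cite{KPW}. For monotone submodular valuations, Barman and Krishnamurthy~\cite{BK} proved a constant guarantee, which was later raised to $\frac13$~\cite{GHSSY} and $\frac{10}{27}$~\cite{BUF}. Constant guarantees were recently established for monotone subadditive valuations~\cite{SA1,SA2}. For Nash social welfare with monotone submodular valuations, Li and Vondr\'ak~\cite{LV} gave a $380$-approximation. Garg, Husi\'c, Li, V\'egh and Vondr\'ak~\cite{GHLVV} obtained $4+\epsilon$ by matching and local search, and their analysis was sharpened to $3.56+\epsilon$ in~\cite{BFHLZ}.

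Work on non-monotone, non-additive valuations has concentrated on fairness up to a few items. Barman and Verma~\cite{BV} proved that non-negative valuations admit allocations that are envy-free up to three items, and likewise for equitability. Hosseini, Pathak and Zhou~\cite{HPZ} studied approximate envy-freeness for cut valuations, and Andersen et al.~\cite{ACIS} studied proportionality up to one item under satiation. Such conditions give no multiplicative guarantee, because a single item can take a bundle from its full value to zero. For additive valuations that take both signs, no approximation of the maximin share is possible in general~\cite{KMT}. To our knowledge, no constant guarantee was known for either benchmark under non-negative submodular valuations when all items must be allocated.

One might try to replace $f_i$ by its monotone closure $S\mapsto\max_{T\sse S}f_i(T)$. The closure is fractionally subadditive, so~\cite{GHSSY} implies that a \emph{partial} $\Omega(1)$-MMS allocation exists. This does not say who should take the remaining items. It also gives no algorithm in our model: for general fractionally subadditive valuations, polynomially many value queries cannot approximate Nash social welfare within $n^{1-\epsilon}$~\cite{BBKS}.

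\medskip
\noindent{\bf Our Results.}
We determine the numbers of agents for which a constant fraction of the maximin share can be guaranteed, and we approximate Nash social welfare within a constant for every number of agents. Below, $\epsilon>0$ is arbitrary.

\noindent{\bf (1)} For $n\ge3$ there is always a $\frac19$-MMS allocation, and a $(\frac19-\epsilon)$-MMS allocation can be found in randomized polynomial time (Section~\ref{sec:mms}). With free disposal we compute a $(\frac5{18}-\epsilon)$-MMS partial allocation for every $n$.

\noindent{\bf (2)} With free disposal, Nash social welfare has a deterministic $(8.5+\epsilon)$-approximation (Section~\ref{sec:free}).

\noindent{\bf (3)} When every item must be allocated, it has a deterministic approximation with ratio $\min\{63,\ (8.5+\epsilon)(54n^2)^{1/n}\}$ (Section~\ref{sec:complete}).

\noindent{\bf (4)} The hypotheses of (1) are needed (Appendix~\ref{app:examples}). Two agents with directed cut valuations on four items may have no $\alpha$-MMS allocation for any $\alpha>0$. For non-negative subadditive valuations the same happens for every $n\ge2$.

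We do not claim that the constants are optimal. The bound $\frac34$ on the maximin guarantee carries over from the monotone case~\cite{GHSSY}. A constant ratio below $2$ in (3) requires exponentially many queries, since two agents with the same symmetric valuation encode unconstrained symmetric submodular maximization~\cite{FMV}.

The main idea is that the only obstacle to completing a good partial allocation is a \emph{single} item that is very harmful to everybody. By submodularity, an agent who is badly hurt by this item tolerates all other items together. It therefore suffices to build one bundle that can carry the harmful item, at a small cost to the other agents. For Nash social welfare we combine this idea with a local search in which each agent keeps three disjoint bundles.

\section{Maximin Shares}\label{sec:mms}

In this section $n\ge3$. Fix $0<\delta\le\frac1{18}$ and let $\alpha=\frac19-\delta$. We think of each valuation as divided by a guess of the agent's share, and call agent $i$ \emph{justified} if $\mu_i\ge1$. We solve the following problem:
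\begin{equation}\label{prob:dec}
\text{find an allocation with $f_i(A_i)\ge\alpha$ for all $i$, or report an agent who is not justified.}
\end{equation}
We use two algorithms of Buchbinder and Feldman, and a standard linear lower bound whose proof is in Appendix~\ref{app:mms}.

\begin{theorem}[\cite{BF}]\label{thm:bf}
For a non-negative submodular function $f$, there are deterministic polynomial-time algorithms that find (i) a set of value at least $\frac12\max_S f(S)$, and (ii) for a given $s$, a set of at most $s$ items with value at least $\frac1e\max_{|S|\le s}f(S)$.
\end{theorem}

\begin{lemma}\label{lem:weights}
Let $f$ be non-negative and submodular, and let $\emptyset\ne S\sse Z\sse M$. In polynomial time one can find weights $w:S\to\mathbb{R}_+$ such that
\[
w(S)=\min\{f(U):S\sse U\sse Z\}\qquad\text{and}\qquad f(U)\ge w(U\cap S)\ \text{ for all }U\sse Z.
\]
In particular $w(e)\le f(e)$, and $w(S)=f(S)$ when $Z=S$.
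\end{lemma}

The next lemma isolates the harmful item. It is used again in Section~\ref{sec:complete}.

\begin{lemma}\label{lem:leftover}
Let $(A_i)$ be a partial allocation, and let $L$ be the set of unallocated items. Let $I$ be a set of at least two agents, with thresholds $0\le t_i\le f_i(A_i)/2$. Say that $i\in I$ \emph{accepts} $X\sse L$ if $f_i(A_i\cup X)\ge t_i$. In polynomial time one can find one of the following.
\begin{enumerate}
\item[(a)] A partition $L=X\cup Y$ and two distinct agents of $I$, one accepting $X$ and the other accepting $Y$.
\item[(b)] A partition $L=X\cup\{z\}\cup Y$ such that every agent of $I$ accepts $X$ and $Y$, and rejects $X+z$ and $Y+z$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X,Y\sse L$ are disjoint, then $f_i(A_i\cup X)+f_i(A_i\cup Y)\ge f_i(A_i)\ge2t_i$ by~\eqref{eq:sub}. So every agent of $I$ accepts at least one of any two disjoint sets, and in particular accepts $\emptyset$.

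Fix $i\in I$. If she accepts $L$ we have (a). Otherwise order $L$, and find a prefix $X$ that she accepts such that she rejects the next prefix $X+z$. She then accepts $Y=L\sm(X+z)$. If another agent of $I$ accepts $X+z$ or $Y+z$, we have (a). If not, all the other agents of $I$ accept both $Y$ and $X$. We then have (a) if $i$ accepts $Y+z$, and (b) if she rejects it.
\end{proof}

Our initial partial allocation comes from the following lemma, proved in Appendix~\ref{app:mms}.

\begin{lemma}\label{lem:partial}
Let $\frac19\le\lambda\le\frac12$, $I\sse N$ and $Z\sse M$. A randomized polynomial-time procedure finds disjoint sets $A_i\sse Z$ for $i\in I$, and labels each agent of $I$ \emph{matched} or \emph{unmatched}, so that the following hold.
\begin{enumerate}
\item A matched agent has $A_i=\{h_i\}$ with $f_i(h_i)\ge\lambda$. We denote the set of these items by $H$.
\item An unmatched agent has $f_i(e)<\lambda$ for all $e\in Z\sm H$.
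\item With high probability, $f_i(A_i)\ge\frac59-\lambda-\delta$ for every unmatched agent $i$ such that $Z$ contains $|I|$ disjoint non-empty sets of $f_i$-value at least $1$.
\end{enumerate}
\end{lemma}

Algorithm $A$ (Figure~\ref{fig:a}) applies this lemma with $\lambda=2\alpha$. Matched agents then have value at least $2\alpha$, and justified unmatched agents have value at least $\frac59-2\alpha-\delta\ge3\alpha$. Next the algorithm tries to place the remaining items by Lemma~\ref{lem:leftover}. If this fails, it has found an unallocated item $z$ with
\begin{equation}\label{eq:poison}
f_i(A_i+z)<\alpha\qquad\forall i\in N.
\end{equation}
If $A_i\sse U\sse M-z$, then $U\cap(A_i+z)=A_i$. Hence~\eqref{eq:sub} and~\eqref{eq:poison} give
\begin{equation}\label{eq:safe}
f_i(U)>f_i(A_i)-\alpha\qquad\text{whenever }A_i\sse U\sse M-z.
\end{equation}
Call $K\sse M-z$ \emph{safe} for $i$ if $f_i(U)\ge\alpha$ whenever $K\sse U\sse M-z$. By~\eqref{eq:safe}, $A_i$ is safe for $i$. Once another agent has taken $z$, an agent with a safe set can take everything that is left.

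Define $g_i(S)=f_i(S+z)$ for $S\sse M-z$. This function is non-negative and submodular. We need an agent $k$ and a set of $g_k$-value at least $\alpha$ that the other agents can spare. The following claim shows that they can spare almost any item outside $H$, in one of two ways.

\begin{claim}\label{cl:options}
Suppose that Algorithm $A$ reaches Step~3, and let $k\ne a$ be agents. In polynomial time one can find an item $h_a\in A_a$, and sets $K_i^1,K_i^2\sse A_i$ for all $i\ne k$, such that:
\begin{enumerate}
\item for $c=1,2$, we have $f_i(K_i^c)\ge\alpha$ for all $i\neq k$, and $K_a^c$ is safe for $a$;
\item $K_i^1\cap K_i^2=\{h_i\}$ if $i$ is matched or $i=a$, and $K_i^1\cap K_i^2=\emptyset$ otherwise.
\end{enumerate}
\end{claim}
\begin{proof}
For a matched agent take $K_i^1=K_i^2=\{h_i\}$.

Let $i\ne a$ be unmatched. Lemma~\ref{lem:weights} with $S=Z=A_i$ gives weights of total at least $3\alpha$, each less than $2\alpha$. Let $K_i^1$ be a single item of weight at least $\alpha$ if there is one, and otherwise a minimal set of weight at least $\alpha$. In both cases $w(K_i^1)<2\alpha$, so $K_i^2=A_i\sm K_i^1$ also has weight at least $\alpha$.

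Finally, suppose that $a$ is unmatched. Apply Lemma~\ref{lem:weights} with $S=A_a$ and $Z=M-z$. The total weight is at least $2\alpha$ by~\eqref{eq:safe}. Order $A_a$, and let $h_a$ be the first item at which the cumulative weight reaches $\alpha$. Let $K_a^1$ be the prefix ending at $h_a$, and let $K_a^2$ be the suffix starting at $h_a$. Both have weight at least $\alpha$, so both are safe.
\end{proof}

For such a pair $(k,a)$ define
\[
Z^c=(M-z)\sm\bigcup_{i\ne k}K_i^c\quad(c=1,2),\qquad W=\{h_i: i\ne k,\ \text{$i$ is matched or $i=a$}\}.
\]
Since the sets $A_i$ are disjoint, we have
\begin{equation}\label{eq:cover}
M-z=W\cup Z^1\cup Z^2,\qquad |W|\le n-1,\qquad W\sse H+h_a.
\end{equation}

\begin{figure}[t]
\begin{center}
\fbox{\parbox{6.1in}{\small
{\bf Algorithm $A$.} It stops as soon as it has built an allocation or reported an agent.
\begin{enumerate}
\item Apply Lemma~\ref{lem:partial} with $I=N$, $Z=M$ and $\lambda=2\alpha$, obtaining $(A_i)$ and $H$. If an unmatched agent has $f_i(A_i)<3\alpha$, report her.
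\item Apply Lemma~\ref{lem:leftover} with $I=N$ and $t_i=\alpha$. In case (a), add $X$ and $Y$ to the two accepting agents' sets. In case (b), if some agent accepts $\{z\}$, add $z$ to her set and add $X$ and $Y$ to the sets of two other agents.
\item If $g_k(B)\ge\alpha$ for some $k$ and some $B$ with $|B|\le1$, choose such a pair with $|B|$ smallest.
\begin{enumerate}
\item If $B\cap H=\emptyset$, give $B+z$ to $k$ and $A_i\sm B$ to each $i\ne k$. An agent $a\ne k$ with $A_a\cap B=\emptyset$ takes the rest.
\item If $B=\{h_j\}$ for a matched agent $j$, choose $a\notin\{j,k\}$. Apply Theorem~\ref{thm:bf}(i) to $f_j$ on $Z^1$ and on $Z^2$. If this finds $S\sse Z^c$ with $f_j(S)\ge\alpha$, give $B+z$ to $k$, $S$ to $j$, $K_i^c$ to every other $i$, and the rest to $a$. Otherwise report $j$.
\end{enumerate}
\item For each $k$, choose any $a\ne k$ and apply Theorem~\ref{thm:bf}(i) to $g_k$ on $Z^1$ and on $Z^2$. If this finds $S\sse Z^c$ with $g_k(S)\ge\alpha$, give $S+z$ to $k$, $K_i^c$ to each $i\ne k$, and the rest to $a$.
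\item For $s=3,\dots,|H|-2$ in turn and for each $k$, maximize $g_k(B)$ over $B\sse H$ with $|B|\le s$. Use enumeration if $s\le4$, and Theorem~\ref{thm:bf}(ii) otherwise. Keep the first pair $(k,B)$ found with $g_k(B)\ge\alpha$. If there is none, report any agent.
\item Give $B+z$ to $k$. Let $N_0$ be the set of matched agents $i\ne k$ with $h_i\notin B$; they keep their items. Serve $I=N\sm(N_0+k)$ by Lemma~\ref{lem:partial} with $Z=M\sm(H+z)$ and $\lambda=2\alpha$. If an agent of $I$ gets value below $\alpha$, report her. Otherwise an agent of $N_0$ takes the rest.
\end{enumerate}
}}
\end{center}
\caption{The algorithm for problem~\eqref{prob:dec}. The sets $K_i^c$ and $Z^c$ refer to the current pair $(k,a)$.}\label{fig:a}
\end{figure}

\begin{lemma}\label{lem:dec}
Algorithm $A$ runs in polynomial time and solves problem~\eqref{prob:dec} with high probability.
\end{lemma}
\begin{proof}
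The running time is clear. Assume that property~3 of Lemma~\ref{lem:partial} holds in both calls. Then Step~1 never reports a justified agent. An allocation built in Step~2 gives everybody at least $\alpha$, and the two other agents exist because $n\ge3$. From Step~3 on,~\eqref{eq:poison} holds.

\emph{Step 3(a).} At most one agent $i\ne k$ loses an item. She is unmatched, so by~\eqref{eq:sub} she keeps value more than $3\alpha-2\alpha$. Since $n\ge3$, the agent $a$ exists, and her set $A_a$ is safe.

\emph{Step 3(b).} We have $j\ne k$ by~\eqref{eq:poison}. Agent $j$ gives up $K_j^c=\{h_j\}$, so the sets handed out are disjoint, and everybody gets at least $\alpha$ by Claim~\ref{cl:options}. Suppose that $j$ is reported. Then all subsets of $Z^1$ and of $Z^2$ have $f_j$-value less than $2\alpha$. Also $f_j(z)<\alpha$, by the minimality of $|B|$. As $|W|\le n-1$, some part $P$ of her maximin partition misses $W$. By~\eqref{eq:sub} and~\eqref{eq:cover},
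\[
f_j(P)\le f_j(z)+f_j(P\cap Z^1)+f_j(P\cap Z^2)<5\alpha<1.
\]
So $j$ is not justified.

\emph{Step 4.} An allocation built here gives everybody at least $\alpha$ by Claim~\ref{cl:options}.

\emph{Step 5.} Let $i$ be a justified agent. Let $P$ be the part of her maximin partition that contains $z$, and put $q_i=|P\cap H|$. Consider the sets used for $k=i$ in Step~4. Since Steps~3 and~4 did not stop,~\eqref{eq:sub} and~\eqref{eq:cover} give
\[
1\le g_i(P-z)\le g_i(P\cap H)+g_i(P\cap\{h_a\})+g_i(P\cap Z^1)+g_i(P\cap Z^2)<g_i(P\cap H)+5\alpha.
\]
Thus $g_i(P\cap H)>4\alpha$. Sets of at most one item have $g_i$-value below $\alpha$, so $q_i\ge5$.

Apply Lemma~\ref{lem:weights} to $g_i$ with $S=Z=P\cap H$, and delete the two lightest items. The result is a subset of $H$ with $q_i-2$ items and value at least $4\alpha(1-2/q_i)$. If $q_i\le6$, enumeration for $s=q_i-2$ finds value at least $\frac{12}5\alpha$. If $q_i\ge7$, Theorem~\ref{thm:bf}(ii) finds value at least $\frac{20}{7e}\alpha>\alpha$. So Step~5 reports an agent only when nobody is justified. Otherwise its set $B$ satisfies $|B|\le|H|-2$, and
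\begin{equation}\label{eq:size}
|B|\le q_i-2\qquad\text{for every justified agent }i.
\end{equation}

\emph{Step 6.} We have $|N_0|\ge|H|-|B|-1\ge1$, and hence $|I|\le n-|H|+|B|$. For a justified agent $i$, the set $H+z$ meets at most $|H|-q_i+1$ parts of her maximin partition. By~\eqref{eq:size}, at least $n-|H|+q_i-1\ge|I|$ parts lie in $M\sm(H+z)$. So if $i\in I$, Lemma~\ref{lem:partial} gives her at least $2\alpha$, and she is not reported. Finally, the agent of $N_0$ who takes the rest holds a safe set and does not receive $z$.
\end{proof}

\begin{theorem}\label{thm:mms}
Every instance with $n\ge3$ non-negative submodular valuations has a $\frac19$-MMS allocation. For every $\epsilon>0$, a randomized polynomial-time algorithm finds a $(\frac19-\epsilon)$-MMS allocation with high probability.
\end{theorem}
\begin{proof}
An agent with $\mu_i=0$ is content with any bundle, so her valuation may be replaced by the constant function $1$. For existence, do this and scale the other valuations so that $\mu_i=1$. All agents are now justified, and Lemma~\ref{lem:dec} yields a $(\frac19-\delta)$-MMS allocation for every small $\delta>0$. There are finitely many allocations, so one of them is $\frac19$-MMS.

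For the algorithm, start with the guesses $\tau_i=f_i(\emptyset)+\sum_e f_i(e)\ge\mu_i$. Run Algorithm $A$ on the valuations $f_i/\tau_i$. Whenever it reports an agent $i$, multiply $\tau_i$ by $1-\delta$ and run it again. If $\tau_i=0$ initially, or if $i$ is reported while $\tau_i\le1$, then $\mu_i=0$ by integrality. In that case we use the constant function $1$ for her from then on.

There are polynomially many rounds, and with high probability all reports are correct. An agent is then reported only when $\mu_i<\tau_i$, so $\tau_i\ge(1-\delta)\mu_i$ throughout. The final allocation gives each agent at least $(\frac19-\delta)(1-\delta)\mu_i$. It remains to choose $\delta\le\epsilon/2$.
\end{proof}

Running the same guessing scheme on Lemma~\ref{lem:partial} alone, with $\lambda=\frac5{18}$, gives the following.

\begin{corollary}
For every $n$ and $\epsilon>0$, a $(\frac5{18}-\epsilon)$-MMS partial allocation can be found in randomized polynomial time.
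\end{corollary}

\section{Nash Social Welfare with Free Disposal}\label{sec:free}

In this section we approximate
\begin{equation}\label{prob:free}
\max\Big\{\Big(\prod_{i\in N}f_i(A_i)\Big)^{1/n}:\ A_1,\dots,A_n\sse M\text{ pairwise disjoint}\Big\}.
\end{equation}
We follow the three phases of Garg et al.~\cite{GHLVV}: matching, local search and rematching. Their local search bounds the value of $R\cup O$, where $R$ is an agent's current bundle and $O$ is her optimal one. Without monotonicity this does not bound the value of $O$. We therefore give each agent three disjoint \emph{bins} $R^1,R^2,R^3$. Two applications of submodularity show that
\begin{equation}\label{eq:bins}
\sum_{c=1}^3 f(R^c\cup O)\ \ge\ f(R^1\cup R^2\cup R^3\cup O)+2f(O)\ \ge\ 2f(O).
\end{equation}
Disjoint local optima were used to overcome non-monotonicity by Lee, Mirrokni, Nagarajan and Sviridenko~\cite{LMNS}. Feldman, Harshaw and Karbasi~\cite{FHK} build several disjoint solutions simultaneously.

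\begin{figure}[t]
\begin{center}
\fbox{\parbox{6.1in}{\small
{\bf Algorithm $B$.} Let $\eta=\epsilon/(12m)$.
\begin{enumerate}
\item Find an injection $\pi:N\to M$ maximizing $\prod_i f_i(\pi(i))$. Set $H=\pi(N)$, $J=M\sm H$ and $\ell_i=\max_{e\in J}f_i(e)$. Call agent $i$ \emph{active} if $\ell_i>0$.
\item If there are active agents, partition $J$ arbitrarily among bins $R_i^1,R_i^2,R_i^3$, three for each active agent $i$. Let $v_i=\ell_i+\sum_c f_i(R_i^c)$. While moving one item to another bin multiplies $\prod_{i\text{ active}}v_i$ by more than $1+\eta$, make such a move.
\item Let $R_i$ be the most valuable bin of $i$, or $\emptyset$ if $i$ is inactive. Give each agent either $R_i$ or a single item of $H$, using no item twice, so as to maximize the product of the values.
\end{enumerate}
}}
\end{center}
\caption{The algorithm for problem~\eqref{prob:free}. Steps 1 and 3 are weighted bipartite matching problems.}\label{fig:b}
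\end{figure}

The algorithm is shown in Figure~\ref{fig:b}. We assume that the optimum is positive. By~\eqref{eq:sub}, each optimal bundle then contains an item of positive value, so $f_i(\pi(i))>0$ for all $i$. The set $J$ contains a dummy item, so $f_i(\emptyset)\le\ell_i$. In particular, an inactive agent values all subsets of $J$ at zero.

\begin{lemma}\label{lem:local}
At the end of Step~2 there are prices $p:J\to\mathbb{R}_+$ with $p(J)\le n$ such that
\[
f_i(T)\le\Big(\frac32+6\,p(T)+\epsilon\Big)\max\{\ell_i,f_i(R_i)\}\qquad\forall i\in N,\ T\sse J.
\]
\end{lemma}
\begin{proof}
The inequality is trivial for inactive agents, so assume that some agent is active. We define prices as in~\cite{GHLVV}. For an item $e$ in a bin $R$ of agent $k$, let
\[
d_e=\max\{0,\ f_k(R)-f_k(R-e)\}\qquad\text{and}\qquad p(e)=\frac{d_e}{v_k-d_e}.
\]
Note that $d_e\le\ell_k$ and $v_k-d_e\ge\ell_k>0$. If $R^+=\{e\in R:d_e>0\}$, submodularity gives $\sum_{e\in R}d_e\le f_k(R)-f_k(R\sm R^+)\le f_k(R)$. So the numerators over the three bins of $k$ sum to at most $v_k-\ell_k$, while each denominator is at least $v_k-\ell_k$. The items of $k$ thus have total price at most $1$. It follows that $p(J)\le n$ and $p(e)\le1$.

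Let $i$ be active, let $e\in J\sm R_i^c$ be held by agent $k$, and put $\gamma=f_i(R_i^c+e)-f_i(R_i^c)$. If $k\ne i$, local optimality gives $(v_i+\gamma)(v_k-d_e)\le(1+\eta)v_iv_k$, that is, $1+\gamma/v_i\le(1+\eta)(1+p(e))$. If $k=i$, it gives $\gamma-d_e\le\eta v_i$. In both cases $\gamma\le(p(e)+2\eta)v_i$. By submodularity,
\[
f_i(R_i^c\cup T)\le f_i(R_i^c)+(p(T)+2m\eta)\,v_i\qquad(c=1,2,3).
\]
Write $V=\max\{\ell_i,f_i(R_i)\}$, so that $v_i\le4V$. Adding the three inequalities and using~\eqref{eq:bins} gives $2f_i(T)\le3V+12(p(T)+2m\eta)V$, as required.
\end{proof}

The next statement is the rematching lemma of~\cite{GHLVV}. Its proof does not need monotonicity, as we check in Appendix~\ref{app:free}.

\begin{lemma}\label{lem:rematch}
Let $(O_i)$ be a partial allocation. Let $V_i$ be the largest of $\ell_i$, $f_i(R_i)$ and the values $f_i(e)$ for $e\in O_i\cap H$. Then Step~3 achieves a product of at least $\prod_iV_i$.
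\end{lemma}

\begin{theorem}\label{thm:free}
Algorithm $B$ is a deterministic polynomial-time $(8.5+\epsilon)$-approximation for problem~\eqref{prob:free}.
\end{theorem}
\begin{proof}
By~\eqref{eq:sub} we always have $\ell_i\le v_i\le(m+4)\ell_i$, so Step~2 makes $O(\frac n\eta\log m)$ moves. Let $(O_i)$ be optimal. By~\eqref{eq:sub} and Lemma~\ref{lem:local},
\[
f_i(O_i)\le f_i(O_i\cap J)+\sum_{e\in O_i\cap H}f_i(e)\le\Big(\frac32+6\,p(O_i\cap J)+\epsilon+|O_i\cap H|\Big)V_i.
\]
Since $p(J)\le n$ and $|H|=n$, the factors in parentheses have average at most $8.5+\epsilon$. The AM--GM inequality gives $\prod_if_i(O_i)\le(8.5+\epsilon)^n\prod_iV_i$, and Lemma~\ref{lem:rematch} finishes the proof.
\end{proof}

\section{Nash Social Welfare without Free Disposal}\label{sec:complete}

We now require that every item be allocated. The case $n=1$ is trivial, so let $n\ge2$. The optimum may be zero even when that of~\eqref{prob:free} is positive, as in the first example of Appendix~\ref{app:examples}. So we cannot simply complete the output of Algorithm $B$. Instead we reserve two small bundles whose holders will deal with the leftover items. These two agents lose a factor $O(n)$, which has little effect on the geometric mean. The next lemma finds such bundles without knowledge of the optimum.

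\begin{lemma}\label{lem:list}
Given a non-negative submodular function $f$ and $Z\sse M$, one can compute in polynomial time a list $\mathcal{L}(f,Z)$ of subsets of $Z$ with the following property. For every non-empty $T\sse Z$ and all costs $c:Z\to\mathbb{R}_+$ with $c(T)=0$ and $c(Z)\le n-1$, some $X\in\mathcal{L}(f,Z)$ satisfies
\[
f(X)\ge\frac{f(T)}{12(n-1)}\qquad\text{and}\qquad c(X)\le\frac13.
\]
\end{lemma}
\begin{proof}
Let $q=3(n-1)$. The list contains all singletons. In addition, for each $\theta\in\{f(e):e\in Z\}$, apply Theorem~\ref{thm:bf}(i) on $\{e\in Z:f(e)\le\theta\}$ to get a set $S$. If $S\ne\emptyset$ and $f(S)>0$, take weights of total $f(S)$ on $S$ from Lemma~\ref{lem:weights}. Remove from $S$ minimal sets of weight at least $f(S)/(2q)$ for as long as possible, and add them to the list.

If some $e\in T$ has $f(e)\ge f(T)/(4q)$, take $X=\{e\}$. Otherwise consider $\theta=\max_{e\in T}f(e)<f(T)/(4q)$. The corresponding set has $f(S)\ge f(T)/2>0$. It is non-empty, because $|T|\ge2$ and so $f(\emptyset)\le2\theta<f(S)$. Each item of $S$ has weight at most $\theta<f(S)/(2q)$. Hence each removed set has weight less than $f(S)/q$, and at least $q$ disjoint sets are listed. Each has value at least $f(T)/(4q)$, and one of them costs at most $(n-1)/q=\frac13$.
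\end{proof}

\noindent{\bf Algorithm $C$.} For every $X_1\in\mathcal{L}(f_1,M)$ and every $X_2\in\mathcal{L}(f_2,M\sm X_1)$, perform the steps below. Return the best allocation recorded.
\begin{enumerate}
\item Give $X_1$ to agent 1 and $X_2$ to agent 2. Run Algorithm $B$ for agents $3,\dots,n$ on $M\sm(X_1\cup X_2)$.
\item Apply Lemma~\ref{lem:leftover} with $I=\{1,2\}$ and $t_i=f_i(X_i)/3$. In case (a), record the resulting allocation.
\item In case (b), let $z$ be the item found. For each $a\in\{1,2\}$ and each $k\ne a$, start afresh and run Algorithm $B$ for the agents $N-a$ on $M\sm(X_a+z)$, with $f_k$ replaced by $S\mapsto f_k(S+z)$. Add $z$ to the bundle of $k$, give all remaining items to $a$, and record the allocation.
\end{enumerate}

\begin{theorem}\label{thm:complete}
Let $0<\epsilon\le\frac12$. Algorithm $C$ is deterministic, runs in polynomial time, and approximates the maximum Nash social welfare of an allocation within $\min\{63,\ (8.5+\epsilon)(54n^2)^{1/n}\}$.
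\end{theorem}
\begin{proof}
Let $\rho=8.5+\epsilon$ and $K=12(n-1)$. Let $(O_i)$ be an optimal allocation. We may assume that its welfare is positive, and for the analysis we scale so that $f_i(O_i)=1$ for all $i$. Apply Lemma~\ref{lem:weights} to each $f_i$ with $S=Z=O_i$. This gives weights $w:M\to\mathbb{R}_+$ with $w(O_i)=1$ and
\begin{equation}\label{eq:damage}
f_i(O_i\sm X)\ge1-w(O_i\cap X)\qquad\forall X\sse M.
\end{equation}

Use Lemma~\ref{lem:list} with $T=O_1$, and with costs equal to $w$ outside $O_1$ and zero on $O_1$. It gives a listed set $X_1$ with
\[
f_1(X_1)\ge\frac1K\qquad\text{and}\qquad w(X_1\sm O_1)\le\frac13.
\]
In particular $O_2\sm X_1$ is non-empty. Use the lemma again with $T=O_2\sm X_1$, and with costs equal to $w$ outside $O_2$ and zero on $O_2$. It gives a listed set $X_2\sse M\sm X_1$ with
\[
f_2(X_2)\ge\frac{1-w(O_2\cap X_1)}K\ge\frac2{3K}\qquad\text{and}\qquad w(X_2\sm O_2)\le\frac13.
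\]
Consider the iteration for this pair. We use the inequality $\prod_i(1-y_i)\ge1-\sum_iy_i$ for $y_i\in[0,1]$.

In case (a), compare the output of Algorithm $B$ with the sets $O_i\sm(X_1\cup X_2)$ for $i\ge3$. By~\eqref{eq:damage}, the product of the values in the recorded allocation is at least
\[
\frac1{3K}\cdot\frac{1-w(O_2\cap X_1)}{3K}\cdot\frac1{\rho^{n-2}}\prod_{i\ge3}\big(1-w(O_i\cap(X_1\cup X_2))\big)\ \ge\ \frac1{27K^2\rho^{n-2}}.
\]

In case (b), each $a\in\{1,2\}$ rejects two sets whose intersection is $\{z\}$. By~\eqref{eq:sub} we get $f_a(X_a+z)<2t_a$. A second use of~\eqref{eq:sub} gives
\[
f_a(U)\ge f_a(X_a)-f_a(X_a+z)>t_a\ge\frac2{9K}\qquad\text{whenever }X_a\sse U\sse M-z.
\]
Since $(O_i)$ allocates every item, $z\in O_k$ for some $k$. Choose $a\in\{1,2\}$ different from $k$. In the instance of Step~3 for $(a,k)$, the sets $O_i\sm(X_a+z)$ with $i\ne a$ form a partial allocation. Their values in that instance are $f_i(O_i\sm X_a)$, and these have product at least $\frac23$ by~\eqref{eq:damage}. So the recorded allocation has product at least
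\[
\frac2{9K}\cdot\frac2{3\rho^{n-1}}\ \ge\ \frac1{27K^2\rho^{n-2}},
\]
where we used $\rho\le4K$.

In both cases the approximation ratio is at most $\big(3888(n-1)^2\rho^{n-2}\big)^{1/n}$. This is at most $\rho\,(54n^2)^{1/n}$, because $3888\le54\rho^2$. It is also at most $63$, because $3888\le63^2$, $\rho\le9$ and $(n-1)^2\le7^{n-2}$.
\end{proof}

\appendix

\section{Proofs Deferred from Section~\ref{sec:mms}}\label{app:mms}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
For non-empty $T\sse Z$ let $h(T)=\min\{f(U):T\sse U\sse Z\}$, and let $h(\emptyset)=0$. Each value is computable by submodular minimization~\cite{Sch}. The function $h$ is monotone. It is also submodular: if $U$ and $U'$ attain the minima for non-empty $T$ and $T'$, then
\[
h(T)+h(T')\ge f(U\cup U')+f(U\cap U')\ge h(T\cup T')+h(T\cap T').
\]
Write $S=\{e_1,\dots,e_s\}$ and set $w(e_j)=h(\{e_1,\dots,e_j\})-h(\{e_1,\dots,e_{j-1}\})\ge0$. Then $w(S)=h(S)$, and submodularity gives $w(T)\le h(T)$ for all $T\sse S$. Hence $w(U\cap S)\le h(U\cap S)\le f(U)$ for all $U\sse Z$.
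\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partial}]
Take a maximal matching between $I$ and $Z$ among the pairs with $f_i(e)\ge\lambda$. This gives properties~1 and~2. Let $r$ be the number of unmatched agents, and let $Z'=Z\sm H$. Since $|H|=|I|-r$, an agent covered by property~3 has $r$ disjoint non-empty sets $P_1,\dots,P_r\sse Z'$ of value at least $1$. If $r=1$, Theorem~\ref{thm:bf}(i) on $Z'$ gives her at least $\frac12\ge\frac59-\lambda$.

Now let $r\ge2$. The procedure below is run for all unmatched agents. We analyze it for one agent covered by property~3, whose valuation we call $f$. By~\eqref{eq:sub} we have $f(\emptyset)\le2\lambda$, and $f(S)\le\lambda|S|$ for non-empty $S\sse Z'$. So $f\le m$ on the subsets of $Z'$.

Let $F(x)=\mathbb{E}[f(R_x)]$ be the multilinear extension on $[0,1]^{Z'}$, where $R_x$ contains each item $e$ independently with probability $x_e$. Its second partial derivatives lie in $[-2m,0]$, and $\partial_eF\le\lambda$. Put $\eta=\delta/(8nm)$. We estimate first partial derivatives by sampling. By Hoeffding's inequality, polynomially many samples ensure that, with high probability, all the estimates used below have error at most $\eta$. We assume that this holds.

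\medskip
\noindent{\bf A fractional bundle.} We use a variant of continuous greedy for non-monotone functions (see~\cite{FNS}). Choose an integer $k\ge2$, polynomially bounded, such that $\sigma=1/(rk)\le\delta/(2m^3)$. Start with $x=0$ and $E=Z'$, and repeat the following $k$ times. Remove from $E$ every item whose estimated derivative at $x$ is non-positive, and then add $\sigma$ to $x_e$ for all $e\in E$.

Consider one round, just after the removals. Let $s\le\frac12$ be $\sigma$ times the number of earlier rounds. Then $x_e=s$ on $E$, and $x_e\le s$ elsewhere. We have $\partial_eF(x)\ge-\eta$ on $E$. We have $\partial_eF(x)\le\eta$ outside $E$, because derivatives only decrease as $x$ grows.

We use Lemma~2.2 of~\cite{BFNS}: if $g$ is non-negative and submodular, and a random set $R$ contains each item with probability at most $s$, then $\mathbb{E}[g(R)]\ge(1-s)g(\emptyset)$. It gives $\mathbb{E}[f(R_x\cup P_j)]\ge1-s$. Since $F$ is concave along non-negative directions,
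\[
r\,(1-s-F(x))\le\sum_{j=1}^r\sum_{e\in P_j}(1-x_e)\,\partial_eF(x)\le(1-s)\sum_{e\in E}\partial_eF(x)+m\eta.
\]
By Taylor's theorem, the next point $x'$ therefore satisfies
\begin{equation}\label{eq:rec}
F(x')\ge F(x)+\sigma r\Big(1-\frac{F(x)}{1-s}\Big)-\sigma\,(2m\eta+\sigma m^3).
\end{equation}
Let $\varphi(s)=\frac r{r-1}\big((1-s)-(1-s)^r\big)$. This function is concave, with $\varphi(0)=0$ and $\varphi'(s)=r\big(1-\frac{\varphi(s)}{1-s}\big)$. The coefficient of $F(x)$ in~\eqref{eq:rec} lies in $[0,1]$, so induction gives $F(x)\ge\varphi(s)-s(2m\eta+\sigma m^3)$. At the end $s=1/r$, all coordinates are at most $1/r$, and
\begin{equation}\label{eq:frac}
F(x)\ge1-\Big(1-\frac1r\Big)^{r-1}-\frac\delta2.
\end{equation}

\medskip
\noindent{\bf Rounding.} The vectors $x_i$ of the $r$ unmatched agents satisfy $\sum_ix_{ie}\le1$ for every item $e$. We round them by cancelling cycles, as Chekuri et al.~\cite{CKKM} do for monotone valuations. Consider the bipartite graph of the pairs $(i,e)$ with $x_{ie}>0$. Let $b_{ie}$ be the current estimate of $\partial_eF_i(x_i)$. Repeat the following operations, with fresh estimates each time, until neither applies.
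\begin{itemize}
\item If an edge has $b_{ie}\le0$, set $x_{ie}=0$.
\item Otherwise, suppose that there is a cycle $e_0,i_1,e_1,\dots,i_l,e_l=e_0$. Define a direction $d$ on its edges by $d(i_1,e_0)=1$ and
\[
d(i_j,e_j)=-\frac{b_{i_je_{j-1}}}{b_{i_je_j}}\,d(i_j,e_{j-1})\quad(j\le l),\qquad d(i_{j+1},e_j)=-d(i_j,e_j)\quad(j<l).
\]
This direction preserves the total of every item except $e_0$. Negate $d$ if necessary, so that the total of $e_0$ does not increase. Move along $d$ until some coordinate reaches zero.
\end{itemize}
Each operation keeps the item totals at most $1$ and deletes an edge. The first operation costs an agent at most $\eta$. In the second, her two coordinates change in opposite directions, so the quadratic term in the change of $F$ is non-negative. The estimated linear term is zero, so she loses at most $2\eta$.

After at most $nm$ operations the graph is a forest. Root each non-trivial tree at an agent, and let every other agent set the coordinate of her parent item to zero. This costs her at most $\lambda x_{ie}\le\lambda$. If $r=2$, at most one item is shared. We then root at the agent with the larger fraction of that item, and the cost is at most $\lambda/2$.

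The supports are now disjoint. Each agent rounds her positive coordinates one at a time, to $1$ if the estimated derivative is positive and to $0$ otherwise. This costs at most $\eta$ per coordinate, and it yields the sets $A_i$.

The estimation losses in the rounding total at most $(2nm+m)\eta\le\delta/2$. For $r=2$, inequality~\eqref{eq:frac} gives a final value of at least $\frac12-\frac\lambda2-\delta$, which is at least $\frac59-\lambda-\delta$ because $\lambda\ge\frac19$. For $r\ge3$ we have $(1-1/r)^{r-1}\le\frac49$, so the final value is again at least $\frac59-\lambda-\delta$.
\end{proof}

\section{Proofs Deferred from Section~\ref{sec:free}}\label{app:free}

\begin{proof}[Proof of Lemma~\ref{lem:rematch}]
The argument is that of~\cite{GHLVV}. Extend the choices in Step~3 by letting each agent $i$ take a private token of value $\ell_i$ instead. The sets $O_i\cap H$ are disjoint, so some extended assignment has product $\prod_iV_i$. Among the extended assignments of maximum product, take one with the fewest tokens. It suffices to show that it uses no token.

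Suppose that agent $i_1$ holds her token. As long as $\pi(i_j)$ is held by some agent, call that agent $i_{j+1}$. These agents are distinct, because $\pi$ is injective and $i_1$ holds no item of $H$. So the sequence ends at an agent $i_q$ for whom $\pi(i_q)$ is unused.

Modify $\pi$ by giving $i_1$ her best item of $J$, and giving $\pi(i_j)$ to $i_{j+1}$ for each $j<q$. The result is again an injection. Since $\pi$ is optimal and its product is positive,
\[
\ell_{i_1}\prod_{j<q}f_{i_{j+1}}(\pi(i_j))\le\prod_{j\le q}f_{i_j}(\pi(i_j)).
\]
Hence giving $\pi(i_j)$ to $i_j$ for all $j\le q$ does not decrease the product of the extended assignment. It uses one token fewer, a contradiction.
\end{proof}

\section{Two Agents, and Subadditive Valuations}\label{app:examples}

\begin{theorem}
In each of the following settings there is an instance in which all maximin shares are positive, but every allocation gives some agent value zero:
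\begin{enumerate}
\item two agents whose valuations are directed cut functions on four items;
\item any number $n\ge2$ of agents with non-negative subadditive valuations.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first setting let $M=\{a,b,y,z\}$. Agent 1 has the arcs $a\to y$ and $b\to z$. Agent 2 has the arcs $a\to z$ and $b\to y$. An agent's value for $S$ is the number of her arcs that leave $S$. The partition $\{a,z\},\{b,y\}$ shows that $\mu_1\ge1$, and the partition $\{a,y\},\{b,z\}$ shows that $\mu_2\ge1$.

If both agents have positive value, each holds exactly one of $a$ and $b$. If agent 1 holds $a$, then neither agent can hold $y$. If agent 1 holds $b$, then neither can hold $z$. In both cases an item is left unallocated.

For the second setting we use a grid, as in lower bounds for chores~\cite{LWZ}. Let $M=\{1,\dots,n\}^n$. Let $f_i(S)=1$ if $S$ is non-empty and all its points have the same $i$th coordinate, and let $f_i(S)=0$ otherwise. If $f_i(S\cup T)=1$, then one of $S$ and $T$ is non-empty and has value $1$, so $f_i$ is subadditive. Partitioning by the $i$th coordinate shows that $\mu_i=1$.

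Suppose that every agent $i$ has value $1$, with common coordinate $j_i$. Then a point $x$ with $x_i\ne j_i$ for all $i$ is left unallocated.
\end{proof}

\end{document}
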